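\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\spanop}{span}

\title{\bfseries An Elementary Proof of the Sharp Spanning\\
Asymptotic for Random Permutation Matrices}
\author{Claude}
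\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The $n\times n$ permutation matrices span a real vector space of dimension
$d=(n-1)^2+1$. Jiang showed that, for fixed $s\ge0$, the probability that
$d+s$ random permutation matrices do not span this space is
\[
 (1+o(1))n^2(1-1/n)^{d+s}=(e^{3/2}+o(1))n^2e^{-n}.
\]
We give a short, self-contained proof that uses no Fourier analysis, finite
fields, permanental inequalities, or sumset estimates. It applies the exchange
argument of Kahn, Koml\'os, and Szemer\'edi to the matrices obtained by
resampling one block of a permutation. The same proof shows that failure
without a sparse linear relation has probability at most $n^{-cn}$, improving
the earlier bound $o(e^{-Cn})$ for every fixed $C$.
\end{abstract}

\smallskip
\noindent\textbf{Keywords.} Random permutation matrices; singularity
probability; basis exchange; concentration function.

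\smallskip
\noindent\textbf{2020 Mathematics Subject Classification.} 15B52, 60B20, 60C05.

\section{Introduction}
Denote by $P_\pi$ the matrix of a permutation $\pi\in S_n$, and by $V_n$ the
real span of all these matrices. Its dimension is $d=(n-1)^2+1$. Kushwaha and
Tripathi~\cite[Conjecture~3.4]{KT} conjectured that $d$ randomly chosen
permutation matrices are linearly independent with high probability.
Jiang~\cite[Theorem~1.1]{Jiang} proved this and found the exact asymptotic of
the failure probability. Our purpose is to give a simpler proof of that theorem.

Fix an integer $s\ge0$ and put $m=d+s$. The \emph{samples} $X_1,\ldots,X_m$ are
independent uniform permutation matrices, and the event of interest is
\[
 \cF_{n,s}=\{\spanop(X_1,\ldots,X_m)\ne V_n\}.
\]

\begin{theorem}[Sharp asymptotic; Jiang]\label{thm:main}
As $n\to\infty$ with $s\ge0$ fixed,
\begin{equation}\label{eq:main}
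 \PP(\cF_{n,s})=n^2(1-1/n)^{d+s}+O(e^{-4n/3})\sim e^{3/2}n^2e^{-n}.
\end{equation}
This remains true if the samples are replaced by a uniformly random set of
$d+s$ distinct permutation matrices.
\end{theorem}

The main term comes from the event $\cE$ that some entry is zero in every
sample. Our proof also gives a new estimate for failures that have no sparse
explanation. Let $\cL$ be the event that all the sampled permutations are
zeros of some function $\pi\mapsto b+\sum_i a_{i,\pi(i)}$ that is not
identically zero on $S_n$, where the coefficients are real and at most
$n^{3/2}$ of the $a_{ij}$ are nonzero.

\begin{theorem}[Remainder]\label{thm:remainder}
There is an absolute constant $c>0$ such that, for fixed $s\ge0$ and large $n$,
\[
 \PP(\cF_{n,s}\setminus\cL)\le n^{-cn}
\]
in both sampling models.
\end{theorem}

This strengthens \cite[Theorem~1.2]{Jiang}, where a constant proportion of the
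coefficients may be nonzero and the bound is $o(e^{-Cn})$ for each fixed $C$.
Jiang goes on to compute two lower-order terms in \eqref{eq:main} by
inclusion-exclusion over sparse relations. We do not repeat that computation.

The hard part of Theorem~\ref{thm:main} is to exclude proper subspaces $H$ that
satisfy no sparse relation and yet contain a proportion $\rho\ge e^{-O(n)}$ of
the permutation matrices. In~\cite{Jiang} this is done by enumerating normal
vectors modulo an exponentially large prime. The enumeration requires Roos's
inequality for permanental minors, the Cauchy--Davenport inequality, two
sampling lemmas for Fourier level sets, and a decomposition by Fourier level
and atom size.

We work over $\R$ and enumerate no normal vectors. We use the exchange argument
of Kahn, Koml\'os, and Szemer\'edi~\cite{KKS}; see also Tao and Vu~\cite{TV}.
It asks for a random matrix $Y$ that lies in $H$ with probability much larger
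than $\rho$, even after any subspace of low dimension is removed from $H$. We
take $Y$ to be the change in a permutation matrix when a small fixed proportion
of its rows are shuffled. An inequality of Kesten~\cite{Kesten} shows that this
gains a large constant factor. The obstacle is that a subspace of dimension
proportional to $n^2$ can contain $Y$ with probability far above $e^{-n}$. A
dichotomy removes it. If one particular block of entries gains a factor
$n^{1/5}$, we shuffle only that block, and need only consider subspaces of
dimension $n^{19/10}$. If no block does, this upper bound itself shows that
low-dimensional subspaces \emph{of $H$} contain $Y$ with probability at most
$\rho$.

The treatment of sparse relations in Section~\ref{sec:sparse} and the closing
calculation in Section~\ref{sec:final} are adapted from~\cite{Jiang}.
Differences of matchings, of bounded size, also appear there. The use of pivot
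coordinates in Section~\ref{sec:counting} goes back to Odlyzko~\cite{Odlyzko};
compare \cite[Lemma~5.2]{Jiang}. These citations are for attribution only:
everything we need, including the relevant case of Kesten's inequality, is
proved below.

Sections~\ref{sec:exchange} and~\ref{sec:atoms} contain the exchange and
concentration inequalities. Sections~\ref{sec:sparse} and~\ref{sec:counting}
apply them to subspaces of small and large complexity, and
Section~\ref{sec:final} deduces both theorems. Throughout, $s$ is fixed and $n$
is sufficiently large in terms of $s$.

\section{Coordinates and subspace exchange}\label{sec:exchange}
A \emph{matching} is a set $\tau\subseteq[n]^2$ of positions, no two in the same
row or column, and $P_\tau$ is its indicator matrix. We regard a permutation as
a matching of size $n$. Let $E_{ij}$ be the matrix units. Given a position
$(u,v)$, called the \emph{anchor}, put
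\[
 Q_{ij}=E_{ij}-E_{iv}-E_{uj}+E_{uv},\qquad
 B=\sum_iE_{iv}+\sum_jE_{uj}-nE_{uv}.
\]
Then every permutation satisfies
\begin{equation}\label{eq:coordinates}
 P_\pi=B+\sum_{(i,j)\in\pi}Q_{ij}.
\end{equation}
We have $Q_{ij}=0$ if $i=u$ or $j=v$. Each of the other $d-1$ matrices $Q_{ij}$
is a difference of two permutation matrices. Inspecting the entries outside row
$u$ and column $v$ shows that they and $B$ are linearly independent. By
\eqref{eq:coordinates}, these $d$ matrices are a basis of $V_n$.

Let $\cH$ be the finite family of nonzero proper subspaces of $V_n$ that are
spanned by permutation matrices. For $H\in\cH$ and $\cG\subseteq\cH$, define
\[
 \rho(H)=\PP(X_1\in H),\qquad
 p(H)=\PP(\spanop(X_1,\ldots,X_m)=H),\qquad
 p(\cG)=\sum_{H\in\cG}p(H).
\]
Thus $\rho(H)>0$ and $\PP(\cF_{n,s})=p(\cH)$. The \emph{complexity} of $H$ is
\begin{equation}\label{eq:complexity}
 \kappa(H)=\min_{(u,v)}\#\{(i,j):Q_{ij}\notin H\}.
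\end{equation}
Since $H$ is proper and contains a permutation matrix, \eqref{eq:coordinates}
gives $\kappa(H)\ge1$.

All our bounds on $p$ come from the next inequality. It is a form of the
counting used in \cite{KKS} and in \cite[Lemma~2.1]{Jiang}.

\begin{lemma}[Subspace exchange]\label{lem:exchange}
If $U\subseteq V_n$ is a subspace of dimension $d-1-k$, where $k\ge0$, then
\begin{equation}\label{eq:exchange}
 \sum_{H\in\cH,\ H\supseteq U}\frac{p(H)}{\rho(H)^{m-k}}\le\binom mk.
\end{equation}
\end{lemma}
\begin{proof}
Suppose the samples span $H\supseteq U$. As $\dim(H/U)\le k$, some $k$ of them
span $H$ together with $U$, and the other $m-k$ lie in $H$. By independence,
\[
 p(H)\le\binom mk\,\PP\bigl(U+\spanop(X_1,\ldots,X_k)=H\bigr)\,\rho(H)^{m-k}.
\]
The events on the right are disjoint for distinct $H$.
\end{proof}

\begin{corollary}[Random exchange]\label{cor:exchange}
Let $Y$ be a finitely supported random element of $V_n$, let $K>0$, and let
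$1\le r<d$ be an integer. Suppose that every $H$ in a family
$\cG\subseteq\cH$ satisfies
\begin{enumerate}
\item[\textup{(a)}] $\PP(Y\in H)\ge(K+1)\rho(H)$;
\item[\textup{(b)}] $\PP(Y\in W)\le\rho(H)$ for every subspace $W\subseteq H$
with $\dim W<r$.
\end{enumerate}
Then
\begin{equation}\label{eq:randomexchange}
 p(\cG)\le m^{s+1}\left(\frac{em}{Kr}\right)^r.
\end{equation}
\end{corollary}
\begin{proof}
Let $U$ be the span of $r$ independent copies of $Y$. For $H\in\cG$ and $W$ as
in (b), we have $\PP(Y\in H\setminus W)\ge K\rho(H)$. Revealing the copies one
at a time therefore gives
\[
 \PP(U\subseteq H,\ \dim U=r)\ge(K\rho(H))^r.
\]
On the event $\dim U=r$, apply \eqref{eq:exchange} with $m-k=r+s+1$, and take
expectations. Since $\rho(H)\le1$, this yields
\[
 K^rp(\cG)\le\sum_{H\in\cG}\frac{p(H)(K\rho(H))^r}{\rho(H)^{r+s+1}}
 \le\binom m{r+s+1}\le m^{s+1}\left(\frac{em}r\right)^r.\qedhere
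\]
\end{proof}

\section{Atom estimates and block resampling}\label{sec:atoms}
The \emph{atoms} of a finitely supported random vector $Z$ are the numbers
$\PP(Z=z)$. Up to the constant, the following lemma is a special case of
Kesten's inequality~\cite{Kesten}. Our proof imitates the usual bound on the
total influence of a monotone function~\cite[Section~2.3]{OD}. The use of
influences for anti-concentration appears in an argument of Kane;
see~\cite[Section~3]{MNV}.

\begin{lemma}[Atoms of independent sums]\label{lem:kesten}
Let $Z_1,\ldots,Z_L$, with $L\ge2$, be independent finitely supported random
elements of a real vector space. If all their atoms are at most $q\le1/2$, then
all atoms of $Z_1+\cdots+Z_L$ are at most $8q/\sqrt L$.
\end{lemma}
\begin{proof}
After applying a linear functional that is injective on each support, we may
assume the $Z_i$ are real. Realize $Z_i$ as a nondecreasing function of $\xi_i$,
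where $\xi_1,\ldots,\xi_L$ are independent and uniform on $[0,1]$. Fix $z\in\R$,
let $w(x)=\min(x,1-x)$, and set
\[
 T=\sum_{i\le L}Z_i-z,\qquad
 \varepsilon_i=\sgn(\xi_i-1/2),\qquad
 A=\sum_{i<L}w(\xi_i).
\]

Fix every coordinate except $\xi_i$. There are $0\le\alpha\le\beta\le1$ with
$\beta-\alpha\le q$ such that $T$ is negative, zero, and positive on
$(0,\alpha)$, $(\alpha,\beta)$, and $(\beta,1)$, respectively. Hence
\[
 \int_0^1\varepsilon_i\sgn(T)\,d\xi_i=w(\alpha)+w(\beta).
\]
On $[\alpha,\beta]$ we have $w\le w(\alpha)+w(\beta)$. Indeed, either $w$ is
monotone there, or the interval contains $1/2$ and
$w(\alpha)+w(\beta)=1-(\beta-\alpha)\ge1/2$. It follows that
$\EE[w(\xi_i)\one_{\{T=0\}}]\le q\,\EE[\varepsilon_i\sgn T]$. Summing over
$i<L$ gives
\[
 \EE[A\one_{\{T=0\}}]\le q\,\EE\Bigl|\sum_{i<L}\varepsilon_i\Bigr|
 \le q\sqrt{L-1}.
\]
Now $\EE A=(L-1)/4$ and $\Var A\le(L-1)/16$. Since $A$ does not involve $\xi_L$,
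integrating over $\xi_L$ first gives
\[
 \EE\bigl[|A-\EE A|\one_{\{T=0\}}\bigr]\le q\,\EE|A-\EE A|
 \le\tfrac14q\sqrt{L-1}.
\]
Adding the last two bounds, we get
$\frac14(L-1)\PP(T=0)\le\frac54q\sqrt{L-1}$. Thus
$\PP(T=0)\le5q/\sqrt{L-1}\le8q/\sqrt L$.
\end{proof}

We obtain independent summands from a permutation as follows. The \emph{frame}
of a matching is the pair consisting of its row set and its column set. Given
$h\ell\le n$, list the positions of a uniform permutation $\pi$ in uniformly
random order, and cut the first $h\ell$ of them into consecutive \emph{blocks}
$\tau_1,\ldots,\tau_h$ of size $\ell$. Each block is a uniform matching of size
$\ell$. Let $\Phi$ record the frames of the blocks and the $n-h\ell$ leftover
positions. Given $\Phi$, the blocks are independent, and each is uniform among
the $\ell!$ matchings with its frame. For $H\in\cH$, let $Z_i$ be the class of
$P_{\tau_i}$ in $\R^{n\times n}/H$. Then
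\begin{equation}\label{eq:blocks}
 P_\pi\in H\quad\Longleftrightarrow\quad Z_1+\cdots+Z_h=z_\Phi,
\end{equation}
where $z_\Phi$ is determined by $\Phi$.

A \emph{resampling} of a matching $\tau$ is a uniformly random matching $\sigma$
with the same frame. Completing $\sigma$ and $\tau$ to permutations in the same
way shows that $P_\sigma-P_\tau\in V_n$. For a fixed $\tau$, put
\[
 q_H(\tau)=\PP(P_\sigma-P_\tau\in H).
\]

\begin{lemma}[Gain from resampling]\label{lem:gain}
Let $L\ge2$ and $\ell\ge1$ be integers with $4L\ell\le n$, and let $H\in\cH$.
If $q_H\le1/2$ on all matchings of size $\ell$, then a uniform matching $\tau$
of that size satisfies
\[
 \EE q_H(\tau)\ge\frac{\sqrt L}{16}\,\rho(H).
\]
\end{lemma}
\begin{proof}
Take $4L$ blocks of size $\ell$ and condition on $\Phi$. The sum of the squared
atoms of $Z_i$ is the probability that two independent copies of $Z_i$ agree,
so it equals
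\[
 \gamma_i=\EE[q_H(\tau_i)\mid\Phi]\le1/2.
\]
By the inequality $xy\le(x^2+y^2)/2$, every atom of $Z_{2i-1}+Z_{2i}$ is at most
$(\gamma_{2i-1}+\gamma_{2i})/2$. These $2L$ bounds have mean
$\gamma=(4L)^{-1}\sum_i\gamma_i$, so at least $L$ of them are at most
$\min(2\gamma,1/2)$. Apply Lemma~\ref{lem:kesten} to $L$ such pair sums, with the
other blocks fixed. By \eqref{eq:blocks},
\[
 \PP(P_\pi\in H\mid\Phi)\le16\gamma/\sqrt L.
\]
Now average over $\Phi$, noting that $\EE\gamma=\EE q_H(\tau)$.
\end{proof}

\section{Subspaces of small complexity}\label{sec:sparse}
This section follows \cite[Section~3]{Jiang}, with the addition of the third
bound below.

\begin{lemma}[Mass bounds]\label{lem:mass}
There is an absolute constant $c_0>0$ such that every $H\in\cH$ of complexity
$k$ satisfies
\[
 \rho(H)\le
 \begin{cases}
  1-3k/(4n)&\text{if }k\le n/4,\\
  1-c_0&\text{if }k>n/4,\\
  O(n^{-1/4})&\text{if }k>n^{3/2}.
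 \end{cases}
\]
\end{lemma}
\begin{proof}
Suppose $k\le n/4$. Use an anchor attaining \eqref{eq:complexity}, and let $N$
be the number of positions $(i,j)$ of a uniform permutation $\pi$ with
$Q_{ij}\notin H$. We apply \eqref{eq:coordinates}. If $B\notin H$, then
$P_\pi\in H$ forces $N\ge1$, so $\rho(H)\le\EE N=k/n\le1/4$, which suffices. If
$B\in H$, then $N=1$ forces $P_\pi\notin H$, so
\[
 1-\rho(H)\ge\PP(N=1)\ge\EE[N-N(N-1)]
 \ge\frac kn-\frac{k(k-1)}{n(n-1)}\ge\frac{3k}{4n}.
\]

For the other bounds, call a $2\times2$ frame \emph{active} if the matrices of
its two matchings are different modulo $H$. Let $\theta$ be the proportion of
active frames. Each anchor lies in $(n-1)^2$ frames, of which at least $k$ are
active, so $\theta\ge k/(n-1)^2$. Take $\lfloor n/2\rfloor$ blocks of size two,
and let $G$ be the number with active frames. Its mean
$\mu=\lfloor n/2\rfloor\theta$ satisfies $k/(2n)\le\mu\le n/2$. Given one block,
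the frame of any other is uniform among $\binom{n-2}2^2$ of the $\binom n2^2$
frames, so it is active with probability at most $(1+O(1/n))\theta$. Therefore
\[
 \EE G^2\le\mu+(1+O(1/n))\mu^2=\mu^2+O(\mu).
\]
Given $\Phi$, each $Z_i$ with an active frame is uniform on two points. By
\eqref{eq:blocks} and Lemma~\ref{lem:kesten},
\[
 \PP(P_\pi\in H\mid\Phi)\le\min(1/2,8/\sqrt G)\qquad\text{whenever }G\ge1.
\]
If $k>n/4$, then $\mu\ge1/8$, so $\PP(G\ge1)\ge\mu^2/\EE G^2$ is bounded away
from zero. This gives the second bound. If $k>n^{3/2}$, then $\mu\ge\sqrt n/2$,
and Chebyshev's inequality gives $\PP(G<\mu/2)=O(1/\mu)$. Hence
$\rho(H)\le O(1/\mu)+8\sqrt{2/\mu}=O(n^{-1/4})$.
\end{proof}

\begin{proposition}[Small complexity]\label{prop:small}
If the samples span a subspace $H\in\cH$ of complexity one, then $\cE$ occurs.
Moreover,
\[
 p\bigl(\{H\in\cH:2\le\kappa(H)\le n^{3/2}\}\bigr)=O(e^{-4n/3}).
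\]
\end{proposition}
\begin{proof}
Suppose that, for some anchor, $(i,j)$ is the only position with
$Q_{ij}\notin H$. At most one of $B$ and $B+Q_{ij}$ lies in $H$. By
\eqref{eq:coordinates}, all the samples then have the same $(i,j)$ entry. Either
this entry is always zero, or the other entries of row $i$ are.

A subspace of complexity $k$ contains the span of $d-1-k$ of the nonzero
$Q_{ij}$ for some anchor. There are at most $n^{2k+2}$ such spans. Apply
Lemma~\ref{lem:exchange} to each, using $\binom mk\le n^{2k}$. For $k\ge2$, the
subspaces of complexity $k$ contribute at most $n^{5k}\rho_k^{m-k}$, where
$\rho_k$ is the bound from Lemma~\ref{lem:mass}. For $2\le k\le n/4$, this is
at most
\[
 \exp\bigl(5k\log n-(3/4-o(1))kn\bigr)\le e^{-2kn/3},
\]
and these terms sum to $O(e^{-4n/3})$. For $n/4<k\le n^{3/2}$, it is at most
$\exp(5n^{3/2}\log n-c_0n^2/2)$, and these terms sum to $e^{-\Omega(n^2)}$.
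\end{proof}

\section{Subspaces of large complexity}\label{sec:counting}

\begin{proposition}[Large complexity]\label{prop:large}
There is an absolute constant $c_1>0$ such that
\[
 p\bigl(\{H\in\cH:\kappa(H)>n^{3/2}\}\bigr)\le n^{-c_1n}.
\]
\end{proposition}

We need one piece of linear algebra.

\begin{lemma}[Pivot positions]\label{lem:pivot}
For each subspace $W\subseteq V_n$ there is a set $S$ of $\dim W$ positions with
the following property. For every fixed matching $\tau$, a matching $\sigma$
with $P_\sigma-P_\tau\in W$ is determined by $\sigma\cap S$.
\end{lemma}
\begin{proof}
The entry functionals span the dual of $W$; let $S$ index a basis among them.
If $\sigma$ and $\sigma'$ both satisfy the condition and
$\sigma\cap S=\sigma'\cap S$, then $P_\sigma-P_{\sigma'}$ lies in $W$ and
vanishes on $S$. It is therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:large}]
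Set
\[
 L=2^{22},\qquad \ell=\lfloor n/(4L)\rfloor,\qquad \rho_*=n^{-\ell/20}.
\]
The matchings $\sigma$ and $\tau$ below have size $\ell$. We use the standard
bounds $\ell!\ge(\ell/e)^\ell$ and $\sum_{j\le b}\binom aj\le(ea/b)^b$ for
$0<b\le a$.

By Lemma~\ref{lem:exchange} with $U=\{0\}$, the subspaces with $\rho(H)<\rho_*$
contribute at most
\begin{equation}\label{eq:light}
 \binom m{s+1}\rho_*^{s+1}\le m\rho_*.
\end{equation}
From now on we consider only $H$ with $\kappa(H)>n^{3/2}$ and
$\rho(H)\ge\rho_*$, and we divide them into two classes.

\subsection*{Large gain: $q_H(\tau)\ge n^{1/5}\rho(H)$ for some $\tau$}
Fix $\tau$ and consider the subspaces $H$ for which this $\tau$ is a witness.
We apply Corollary~\ref{cor:exchange} with
\[
 Y=P_\sigma-P_\tau,\qquad K=n^{1/5}-1,\qquad r=\lfloor n^{19/10}\rfloor,
\]
where $\sigma$ is a resampling of $\tau$. Condition (a) holds by assumption.
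For (b), let $\dim W<r$ and take $S$ from Lemma~\ref{lem:pivot}. Since
$\sigma\cap S$ is a subset of $S$ with at most $\ell$ elements, and
$r/\ell^2=O(n^{-1/10})$,
\[
 \PP(Y\in W)\le\frac{(er/\ell)^\ell}{\ell!}
 \le\left(\frac{e^2r}{\ell^2}\right)^\ell\le\rho_*\le\rho(H).
\]
There are at most $n^{2\ell}$ choices of $\tau$, and $em/(Kr)=O(n^{-1/10})$.
Thus the whole class contributes at most
\begin{equation}\label{eq:largegain}
 n^{2\ell}m^{s+1}\left(\frac{em}{Kr}\right)^r\le\exp(-n^{19/10}).
\end{equation}

\subsection*{Small gain: $q_H(\tau)<n^{1/5}\rho(H)$ for every $\tau$}
Now let $\tau$ be uniformly random and let $\sigma$ be a resampling of it. The
pairs $(\sigma,\tau)$ and $(\tau,\sigma)$ have the same distribution. We apply
Corollary~\ref{cor:exchange} with
\[
 Y=P_\sigma-P_\tau,\qquad K=127,\qquad r=\lfloor n^2/32\rfloor.
\]
Lemma~\ref{lem:mass} gives $n^{1/5}\rho(H)=O(n^{-1/20})$, so $q_H\le1/2$
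everywhere. By Lemma~\ref{lem:gain},
$\PP(Y\in H)=\EE q_H(\tau)\ge128\rho(H)$. This is (a).

For (b), let $W\subseteq H$ have dimension less than $r$, and take $S$ from
Lemma~\ref{lem:pivot}. Given $\tau$, the set $\sigma\cap S$ is contained in the
$\ell^2$ positions of the frame. Hence
\begin{equation}\label{eq:few}
 \PP(Y\in W,\ |\sigma\cap S|\le\ell/2)
 \le\frac{(2e\ell)^{\ell/2}}{\ell!}
 \le\left(\frac{2e^3}\ell\right)^{\ell/2}\le\frac{\rho_*}2\le\frac{\rho(H)}2.
\end{equation}
To treat larger intersections, generate the uniform matching $\sigma$ one
position at a time. Each position is uniform among at least
$(n-\ell)^2\ge n^2/2$ choices, so it lies in $S$ with conditional probability at
most $1/16$. A union bound over sets of steps gives
$\PP(|\sigma\cap S|>\ell/2)\le2^\ell16^{-\ell/2}=2^{-\ell}$. Because
$W\subseteq H$, we also have
\[
 \PP(Y\in W\mid\sigma)\le\PP(Y\in H\mid\sigma)=q_H(\sigma)<n^{1/5}\rho(H).
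\]
Consequently,
\begin{equation}\label{eq:many}
 \PP(Y\in W,\ |\sigma\cap S|>\ell/2)\le2^{-\ell}n^{1/5}\rho(H)
 \le\frac{\rho(H)}2.
\end{equation}
Adding \eqref{eq:few} and \eqref{eq:many} proves (b). Since
$em/(Kr)\to32e/127<3/4$, this class contributes at most
\begin{equation}\label{eq:smallgain}
 m^{s+1}(3/4)^r=e^{-\Omega(n^2)}.
\end{equation}
The sum of \eqref{eq:light}, \eqref{eq:largegain}, and \eqref{eq:smallgain} is
at most $n^{-c_1n}$ with $c_1=1/(100L)$.
\end{proof}

\begin{remark}[Choice of parameters]
In the small-gain case, the ratio $r/n^2$ does not depend on $L$. This is why a
constant gain of order $\sqrt L$ can outweigh the binomial coefficient in
Lemma~\ref{lem:exchange}. None of the constants has been optimized.
\end{remark}

\section{The sharp asymptotic and the remainder}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
No entry vanishes on all of $V_n$, so $\cE\subseteq\cF_{n,s}$. By
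Propositions~\ref{prop:small} and~\ref{prop:large},
\[
 \PP(\cF_{n,s})=\PP(\cE)+O(e^{-4n/3}).
\]
A given entry is zero in all samples with probability $(1-1/n)^m$. For two given
entries, the corresponding probability is at most
\[
 \left(1-\frac2n+\frac1{n(n-1)}\right)^m=O(e^{-2n}).
\]
Truncated inclusion-exclusion gives $\PP(\cE)=n^2(1-1/n)^m+O(n^4e^{-2n})$. As
$m=n^2-2n+2+s$, we have $m\log(1-1/n)=-n+3/2+o(1)$, and \eqref{eq:main} follows.

The subset model is the independent model conditioned on the samples being
distinct. A repetition has probability at most $m^2/n!=o(e^{-4n/3})$, and the
conditioning changes the probability of any event by at most this amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:remainder}]
Suppose the samples span $H\in\cH$ with $\kappa(H)\le n^{3/2}$. Let $f$ be a
nonzero linear functional on $V_n$ that vanishes on $H$, and use an anchor
attaining \eqref{eq:complexity}. By \eqref{eq:coordinates},
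\[
 f(P_\pi)=f(B)+\sum_i f(Q_{i,\pi(i)}),
\]
and at most $n^{3/2}$ of the numbers $f(Q_{ij})$ are nonzero. This function
vanishes on the samples but not on all of $S_n$, so $\cL$ occurs.
Proposition~\ref{prop:large} now gives
$\PP(\cF_{n,s}\setminus\cL)\le n^{-c_1n}$. Conditioning on distinct samples
multiplies this bound by at most $1+o(1)$, so $c=c_1/2$ works in both models.
\end{proof}

\end{document}
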